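\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\JJ{\mathcal{J}}
\newcommand\eps{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\begin{document}

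\title{On the universality of the mobile cone and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed convex semialgebraic cone containing no line is a linear section of the mobile cone of a smooth projective variety. Dually, every closed convex semialgebraic cone with nonempty interior is the closure of a linear image of the dual of a mobile cone. We also prove the corresponding statement for the cones defined by base loci of any given higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. The space $\N^1(X)$ of real divisor classes contains three closed convex cones
$$\Nef(X)\subseteq\ol{\Mob}(X)\subseteq\ol{\Eff}(X).$$
The middle one, the \emph{mobile} (or movable) cone, is the closed cone generated by linear systems without fixed components. The duals of the outer two were found by Kleiman and by Boucksom--Demailly--P\u aun--Peternell \cite{bdpp}.

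Payne \cite{payne} described $\ol\Mob(X)^\vee$ for toric varieties by means of curves on small modifications. Choi \cite{choi} extended this description to the part of the cone governed by the minimal model program, and proved a cone theorem: that part is generated by countably many rational rays. See \cite{bdps} for Mori dream spaces, and \cite{leh} for a criterion for mobility which uses all birational models.

Away from the minimal model program, the shape of these cones is known mostly through examples. They can be round \cite{cut,cltu} or fractal \cite{co,yanez}. One would like to know whether any structure theorem survives. We show that, within semialgebraic geometry, linear sections of mobile cones are subject only to the obvious restrictions.

\begin{theorem}[Universality of the mobile cone]\label{main}
Let $C\subseteq\R^\rho$ be a closed convex semialgebraic cone containing no line. There exist a smooth projective variety $X$ and an injective linear map $\iota:\R^\rho\to\N^1(X)$ such that
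$$\iota^{-1}\big(\ol\Mob(X)\big)=C,$$
and every nonzero class in $\iota(C)$ is big. If $C$ is defined by polynomials with rational coefficients, then $\iota$ can be defined over $\Q$.
\end{theorem}

\begin{corollary}\label{dual}
Every closed convex semialgebraic cone with nonempty interior is the closure of a linear image of $\ol\Mob(X)^\vee$ for some smooth projective variety $X$.
\end{corollary}

This is a statement in the spirit of Murphy's law \cite{vakil}. The usual way to produce curved cones of divisors is Cutkosky's construction of split projective bundles over abelian varieties \cite{cut}, \cite[Chapter IV]{nak}. It leads to projections of sections of cones of positive semidefinite matrices, called \emph{spectrahedral shadows}. Many convex semialgebraic cones are not of this kind, for example the nonnegative ternary sextics \cite{sch} and the copositive $5\times5$ matrices \cite{bkt}. By Theorem \ref{main}, they are all sections of mobile cones.

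Payne also considered base loci of higher codimension. For $c\geq1$, let $\Mob_c(X)$ be the convex cone of classes whose non-nef locus $\mathbf B_-$ contains no subvariety of codimension $\leq c$. Thus $\Mob_1(X)=\ol\Mob(X)$ by \cite[Lemma 3.1]{choi}.

\begin{theorem}\label{higher}
For every $c\geq 1$, Theorem \ref{main} holds with $\Mob_c(X)$ in place of $\ol\Mob(X)$.
\end{theorem}

The idea is as follows. Along a rational curve with split negative normal bundle, the effective divisors in a given class have an asymptotic Newton region. We join such curves in cycles so that the lowest face of this region has monodromy. The monodromy can be any finitely generated group of rational rotations, and need not be discrete. Taking a dense group turns one linear inequality into a continuous family of them. In this way a multiplicity along a single curve decides whether a polynomial is nonnegative (Theorem \ref{curve}). The gluing of toric pieces with monodromy is modelled on cusp singularities \cite{tsu}, where the group is discrete. Building a variety from a prescribed exceptional set is in the spirit of \cite{kollar}.

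Section \ref{pre} collects facts on asymptotic multiplicities and on passing from analytic germs to projective varieties. Section \ref{cones} reduces the problem to the cone of nonnegative forms and encodes that cone in a graph. Section \ref{univ} constructs the variety and proves the theorems.

\section{Preliminaries}\label{pre}

For a big class $D$ on a smooth projective variety $X$ and a proper subvariety $\Gamma$, put
$$\sigma_\Gamma(D)=\inf\{\mult_\Gamma D'\mid D'\equiv D,\ D'\geq0\}.$$
This function is continuous on the big cone. A big class $D$ lies in $\ol\Mob(X)$ if and only if $\sigma_F(D)=0$ for every prime divisor $F$. See \cite[III.1]{nak} and \cite{elmnp} for these facts and for the loci $\mathbf B_\pm$. We write $\JJ$ for multiplier ideals.

\begin{lemma}\label{gen}
On a smooth quasi-projective variety $T$ there is a line bundle $B$ with the following property. If $L$ is a line bundle, $\mathfrak b\neq0$ is an ideal and $L^{\otimes l}\otimes\mathfrak b$ is globally generated, then $B\otimes L\otimes\JJ(\mathfrak b^{1/l})$ is globally generated.
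\end{lemma}
\begin{proof}
For projective $T$ one takes $B=K_T+(\dim T+1)H$ with $H$ very ample \cite[Propositions 9.2.26 and 9.4.26]{laz}. In general, fix a smooth compactification. Extend $L$ so that finitely many sections generating $L^{\otimes l}\otimes\mathfrak b$ extend, and apply the projective case to their base ideal.
\end{proof}

We use two facts from complex analysis. First, a compact connected Cartier divisor with ample conormal bundle can be contracted to a point \cite[\S3, Satz 8]{grauert}. Second, a line bundle which is ample on a fibre of a proper holomorphic map is relatively ample near that fibre \cite[\S1]{nak87}.

\begin{lemma}\label{alg}
Let $U$ be a complex manifold and $\Sigma\subset U$ a compact connected analytic subset of codimension $\geq2$ which can be contracted to a point. Assume that some line bundle on $U$ is ample on $\Sigma$. After shrinking $U$ around $\Sigma$, there are a smooth projective variety $X_0$ containing $U$ as an open subset, and a morphism $f:X_0\to Y$ to a projective variety which contracts $\Sigma$ to a point $y_0$ and is an isomorphism elsewhere. We can arrange that finitely many given line bundles on $U$ extend to $X_0$.
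\end{lemma}
\begin{proof}
Let $f:U\to(Y,y_0)$ be the contraction to a normal germ. Add to the given bundles $L_i$ an $f$-very ample bundle $L_0$. The singularity is isolated, so the germ is algebraic by \cite[Theorem 3.8]{artin69} and \cite[Corollary 1.6]{artin68}.

The sheaves $f_*L_i$ are coherent, and invertible outside $y_0$. By \cite[Th\'eor\`eme 3]{elkik}, a finite module over the completion of a noetherian henselian local ring descends to that ring if it is locally free outside the closed point. Finite modules with isomorphic completions are isomorphic. Hence, after passing to an \'etale neighbourhood of $y_0$, the germs of the $f_*L_i$ come from algebraic sheaves $\mathcal F_i$.

Compactify $Y$, resolve it away from $y_0$, and extend the $\mathcal F_i$ so that they are invertible on $Y\setminus\{y_0\}$. Let $X_0$ be the closure of $Y\setminus\{y_0\}$ in $\PP(\mathcal F_0)$. It is isomorphic to $U$ over a neighbourhood of $y_0$, so it is smooth. The line bundle defined by $\mathcal F_i$ on $X_0\setminus\Sigma$ extends to $X_0$. The extension is isomorphic to $L_i$ on $U$ because $\Sigma$ has codimension $\geq2$.
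\end{proof}

The next lemma makes local sections global at a fixed cost.

\begin{lemma}\label{glob}
Let $f:X_0\to Y$ be as above and let $\Gamma\subseteq\Sigma$ be a curve. Let $N$ be the pullback of a very ample divisor on $Y$, and let $A$ be ample on $X_0$. Let $L$ be a $\Q$-line bundle such that the stable base locus of $L-A$ lies in $\Sigma$. Suppose that a multiple $kL$ has a holomorphic section near $\Sigma$ with multiplicity $\leq kt$ along $\Gamma$, where $t\leq2$. Then $\sigma_\Gamma(L+3N)\leq t$.
\end{lemma}
\begin{proof}
Taking a power of the section, we may assume that $k$ is large. The members of $|N|$ containing $\Sigma$ have no other base points. By Bertini's theorem there are effective $\Q$-divisors $\Delta_1\sim_\Q k(L-A)$ and $\Delta_2\sim_\Q3kN$ such that $\mult_\Gamma\Delta_2\geq3k$ and $\JJ=\JJ(\Delta_1+\Delta_2)$ is trivial outside $\Sigma$. The ideal $\JJ$ vanishes along $\Gamma$ to order at least $3k-\dim X_0>2k$.

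Since $kA-K_{X_0}$ is ample, Nadel's vanishing theorem gives
$$H^1\big(X_0,\OO(k(L+3N))\otimes\JJ\big)=0.$$
As $N$ is trivial near $\Sigma$, the given section defines a section of $k(L+3N)$ on the projective scheme cut out by $\JJ$. This lifts to $X_0$, and the lift has the same multiplicity along $\Gamma$.
\end{proof}

\section{The cone of nonnegative forms}\label{cones}

Let $W$ be the space of real forms of degree $2d$ in $n\geq2$ variables, and let $P\subset W$ be the cone of nonnegative forms. We first show that it is enough to realize the cones $P$.

\begin{proposition}\label{reduce}
Let $C\subseteq\R^\rho$ be as in Theorem \ref{main}. For some $n$ and $d$, there is a linear map $\R^\rho\to W$ under which $C$ is the preimage of $P$. It is defined over $\Q$ if $C$ is.
\end{proposition}
\begin{proof}
Let $\Bbbk$ be $\Q$ or $\R$ according to the case. The intersection $S$ of $C^\vee$ with the unit sphere is compact and semialgebraic, and $x\in C$ if and only if $\langle x,\cdot\rangle\geq0$ on $S$.

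\smallskip
\noindent(Step 1) There is a smooth equidimensional closed subvariety of some $\mathbb A^l_\Bbbk$ whose real locus $M$ is compact and is mapped onto $S$ by a coordinate projection $\varphi$.

Indeed, $S$ is a finite union of sets defined by non-strict polynomial inequalities \cite[Theorem 2.7.2]{bcr}. If $\Bbbk=\Q$, the coefficients can be taken real algebraic. Each can then be replaced by a new variable, subject to its minimal equation and two non-strict rational bounds. Replacing each inequality $p\geq0$ by an equation $p=t^2$, we write $S$ as the image of the compact real locus of a $\Bbbk$-variety.

Replace this variety by the disjoint union of a resolution and the singular locus, and repeat until it is smooth. Multiply components by circles to make their dimensions equal. The real locus remains compact and has the same image. It lies in an affine open set, defined by the nonvanishing of a sum of squares of forms. Embed this open set, using the map to $\mathbb A^\rho$ for the first coordinates.

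\smallskip
\noindent(Step 2) Let $q$ be a column of generators of the ideal of this variety, and let $J$ be its Jacobian matrix. Along $M$ the matrix $JJ^t$ is positive semidefinite of constant rank $c$, so the sum $\omega$ of its principal $c\times c$ minors is positive there. The characteristic polynomial provides a polynomial $R$ in $JJ^t$, with coefficients in $\Bbbk[\xi_1,\dots,\xi_l]$, such that along $M$ the matrix $RJJ^t$ acts as $\omega$ on the image of $J$. Then $J^tRJ/\omega$ is the orthogonal projection onto the normal space of $M$. Put
$$\psi(\xi)=\omega(\xi)\,\xi-(J^tRq)(\xi).$$
If $\xi$ is near $M$ and $\xi_0\in M$ is the nearest point, then $q(\xi)=J(\xi_0)(\xi-\xi_0)+O(|\xi-\xi_0|^2)$. Hence $|q(\xi)|$ is comparable to $|\xi-\xi_0|$, and
$$\psi(\xi)/\omega(\xi)=\xi_0+O(|q(\xi)|^2).$$
So $\langle x,\varphi\psi(\xi)\rangle\geq-c_1|x|\,|q(\xi)|^2$ for $x\in C$ and $\xi$ in a fixed semialgebraic open neighbourhood of $M$. Outside this neighbourhood, $|\varphi\psi|/|q|^2$ has polynomial growth \cite[Proposition 2.6.2]{bcr}.

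Choose a rational linear form $e$ which is positive on $C\setminus\{0\}$. For a large integer $a$, the polynomial
$$F_x(\xi)=\langle x,\varphi\psi(\xi)\rangle+a\,e(x)(1+|\xi|^2)^a|q(\xi)|^2$$
is nonnegative on $\R^l$ for all $x\in C$. Conversely, $F_x=\omega\langle x,\varphi\rangle$ on $M$, so $F_x\geq0$ implies $x\in C$. Now homogenize the $F_x$ in a common even degree.
\end{proof}

From now on $n$ and $d\geq1$ are fixed. Choose a rational linear form $\theta$ on $W$ which is positive on $P\setminus\{0\}$, and put $P_1=P\cap\{\theta=1\}$. This set is compact, and its rational points are dense in it.

Let $G\subset\SO_n(\Q)$ be generated by the rotations with cosine $3/5$ in the coordinate planes. They have infinite order, so $G$ is dense in $\SO_n(\R)$. If $\ell:W\to\R$ is evaluation at $(1,0,\dots,0)$, then
\begin{equation}\label{P}
P=\{x\in W\mid \ell(gx)\geq0\text{ for all }g\in G\}.
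\end{equation}

Put $m=\dim W+2$ and
$$V'=\R\oplus\mathrm{Mat}_n(\R)\oplus W,\qquad V=V'\oplus\R^m.$$
Let $r=\dim V'$ and $q=r+m=\dim V$. We write $y=(s,b,w,\eta)$ for an element of $V$, and let $\SO_n(\R)$ act by $gy=(s,gb,gw,\eta)$. Define
$$h(y)=s+\eta_1+\dots+\eta_m,\qquad\tau(y)=ns-\tr b,$$
$$\Omega=\{(1,g,gx,0)\mid g\in\SO_n(\R),\ x\in P_1\}.$$
The form $h$ and the compact set $\Omega$ are invariant. Using monomial coordinates on $W$, consider the symmetric $m\times m$ matrix
$$Q(y,x)=\begin{pmatrix}\tau(y)&(w-x)^t&0\\ w-x&RsI&0\\0&0&\ell(w)\end{pmatrix},$$
where $R$ is a positive integer. It is linear in $(y,x)\in V\oplus W$ and independent of $\eta$. For $g\in\SO_n(\R)$ we have $n-\tr g=\frac12\|g-I\|^2$, and $|gx-x|=O(\|g-I\|)$ uniformly for $x\in P_1$. So we can fix $R$ such that
\begin{equation}\label{psd}
Q\big((1,g,gx,0),x\big)\succeq0\quad\text{for all }g\in\SO_n(\R),\ x\in P_1.
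\end{equation}
Here $\succeq0$ means positive semidefinite.

\begin{definition}
A \emph{frame} is an ordered rational basis $\lambda=(\lambda_1,\dots,\lambda_q)$ of $V^*$ such that each $\lambda_i$ is nonnegative on $\Omega$ and $h=\sum c_i\lambda_i$ with all $c_i>0$. Two frames are \emph{adjacent} if they differ in at most one entry.
\end{definition}

\begin{lemma}\label{chain}
If $\lambda$ is a frame and $g\in G$, then $\lambda\circ g$ is a frame, and it is joined to $\lambda$ by a finite chain of adjacent frames.
\end{lemma}
\begin{proof}
Since $g$ preserves $h$, $\Omega$ and the orientation of $V$, the basis $\lambda\circ g$ is a frame with the orientation of $\lambda$. Let $\mathcal U$ be the open set of real bases with this orientation which are strictly positive on $\Omega$ and have all $c_i>0$. Replacing $\lambda_i$ by $\lambda_i+h$ gives an adjacent frame with the same orientation. So both frames are joined to frames in $\mathcal U$.

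The set $\mathcal U$ is connected. To see this, rescale two of its elements so that $\sum\lambda_i=h$. The bases with this sum and orientation form a copy of $\mathrm{GL}^+_{q-1}(\R)\times\R^{q-1}$, so the two elements are joined by a path of such bases. For $t<1$ close to $1$, the map $\lambda_i\mapsto(1-t)\lambda_i+th/q$ moves this path into $\mathcal U$. For all $0\leq t<1$ it keeps the endpoints in $\mathcal U$.

Finally, cover a path in $\mathcal U$ by open products $\mathcal U_1\times\dots\times\mathcal U_q\subseteq\mathcal U$. Any two rational points of such a product are joined by changing one entry at a time.
\end{proof}

We now choose a base frame $\lambda_o$. Let $e_1,\dots,e_r\in V'$ be the vertices of a rational simplex in $\{s=1\}$ containing $\Omega$. Fix a rational $\eps>0$ such that the matrices
$$Q_i=\eps Q(e_i,0)+\tfrac12s(e_i)I$$
are positive definite. Their first diagonal entries show that $(s+\eps\tau)(e_i)>0$. Rescale the $e_i$, and with them the $Q_i$, so that these numbers equal $1$. Let $\lambda_o$ consist of the dual basis of $e_1,\dots,e_r$, followed by $\eta_1,\dots,\eta_m$. This is a frame, and
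\begin{equation}\label{sum}
\sum_{i=1}^q\lambda_{o,i}=h+\eps\tau.
\end{equation}

For each generator $g$ of $G$, take a chain of length at least $2$ from $\lambda_o$ to $\lambda_o\circ g$, and close it up to a cycle based at a vertex $o$. We obtain a finite connected graph with a frame $\lambda_\alpha$ at each vertex $\alpha$. Write $h=\sum_ic_{\alpha,i}\lambda_{\alpha,i}$. An oriented edge $p$ from $\alpha$ to $\beta$ comes with an index $i(p)$ and an element $g_p\in G$ such that
\begin{equation}\label{edge}
\lambda_{\beta,j}\circ g_p=\lambda_{\alpha,j}\quad\text{for }j\neq i(p).
\end{equation}
Here $g_p=g$ for the last edge of the cycle of $g$, and $g_p=1$ for its other edges. The reversed edge $\bar p$ has $i(\bar p)=i(p)$ and $g_{\bar p}=g_p^{-1}$. Put
$$\kappa_p=\lambda_{\beta,i(p)}\circ g_p,\qquad c_p=c_{\beta,i(p)}>0.$$
The forms $\kappa_p$ are nonnegative on $\Omega$.

Replace each edge by a sufficiently divisible number of parallel copies, and then take a large and divisible integer $M$. The identity
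\begin{equation}\label{degree}
\sum_{i=1}^qa_{\alpha,i}\lambda_{\alpha,i}=\sum_{p\text{ from }\alpha}\kappa_p+Mh
\end{equation}
then defines integers $a_{\alpha,i}$, each exceeding the valence of $\alpha$ by at least $2$. Finally, put
$$C_0=M+\sum_{p\text{ from }o}1/c_p.$$

\section{Universality theorems}\label{univ}

The results of the introduction follow from the next theorem.

\begin{theorem}\label{curve}
There exist a smooth projective variety $X_0$, a smooth rational curve $\Gamma\subset X_0$, a linear map $x\mapsto D^0_x$ from $W$ to $\N^1(X_0)$ defined over $\Q$, and a compact neighbourhood $\Pi$ of $P_1$ in $\{\theta=1\}$, such that for every $x\in\Pi$:
\begin{enumerate}
\item $D^0_x$ is big and $\mathbf B_+(D^0_x)$ has codimension $\geq2$;
\item $\sigma_\Gamma(D^0_x)\geq1$, with equality if and only if the form $x$ is nonnegative.
\end{enumerate}
\end{theorem}

We first construct $X_0$. For each vertex $\alpha$ put $\Sigma_\alpha=\PP^1$ and $A_{\alpha,i}=\OO(a_{\alpha,i})$ for $1\leq i\leq q$. Mark distinct points $p\in\Sigma_\alpha$, one for each edge from $\alpha$, and one more point $*\in\Sigma_o$.

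We add one more component $\Sigma_\infty=\mathcal E^m$, where $\mathcal E$ is an elliptic curve. By the theorem of the cube, there is a linear map from rational symmetric $m\times m$ matrices to $\Pic(\mathcal E^m)_\Q$ which sends $vv^t$ to $v^*\OO_{\mathcal E}(0)$ for each integral linear form $v$. We identify a matrix with its image. A real symmetric matrix gives a nef class exactly when it is positive semidefinite, and a rational positive semidefinite matrix is semiample. Put
$$A_{\infty,0}=4I,\qquad A_{\infty,i}=\nu Q_i\quad(1\leq i\leq r),$$
where $\nu\geq16C_0$ is a large and divisible integer.

For every $\alpha$, including $\infty$, let $T_\alpha$ be the total space of $\bigoplus_iA_{\alpha,i}^{-1}$, with fibre coordinates $z_{\alpha,i}$ and zero section $\Sigma_\alpha$. All the $T_\alpha$ have dimension $q+1$. Choose a local coordinate $t_p$ at each marked point, local coordinates $t_1,\dots,t_m$ at $0\in\Sigma_\infty$, and trivializations of the line bundles near these points. We plumb the $T_\alpha$ together by the following identifications of coordinates.
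\begin{itemize}
\item For an edge $p$ from $\alpha$ to $\beta$, with $i=i(p)$:
$$z_{\beta,i}=t_p,\qquad t_{\bar p}=z_{\alpha,i},\qquad z_{\beta,j}=z_{\alpha,j}\quad(j\neq i).$$
\item At $*\in\Sigma_o$ and $0\in\Sigma_\infty$:
$$z_{\infty,0}=t_*,\qquad z_{\infty,j}=z_{o,j}\quad(1\leq j\leq r),\qquad t_j=z_{o,r+j}\quad(1\leq j\leq m).$$
\end{itemize}
Thin neighbourhoods of the zero sections glue to a complex manifold $U$. It contains the connected compact set $\Sigma=\bigcup\Sigma_\alpha$, whose components meet only at the marked points. Given a line bundle on each $\Sigma_\alpha$, their pullbacks to the $T_\alpha$ glue to a line bundle on $U$ by means of local trivializations. In particular, some line bundle on $U$ is ample on $\Sigma$.

\begin{lemma}
The set $\Sigma$ can be contracted to a point.
\end{lemma}
\begin{proof}
Let $\mathfrak p_{\alpha,i}\subseteq\OO_{\Sigma_\alpha}$ be the ideal of the marked points at which $z_{\alpha,i}$ becomes a coordinate on the adjacent component. Near $\Sigma_\alpha$, the ideal of $\Sigma$ is $\mathcal I=\sum_i\mathfrak p_{\alpha,i}z_{\alpha,i}$. Let $H_\alpha=\OO(1)$ on the curves, and $H_\infty=I$. All the sheaves $A_{\alpha,i}\otimes H_\alpha^{-1}\otimes\mathfrak p_{\alpha,i}$ are globally generated, by the choice of $M$ and $\nu$ and because $3I$ is very ample. So $\mathcal I\otimes H_\alpha^{-1}$ is generated by sections near $\Sigma_\alpha$.

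These sections embed the blow-up of $\mathcal I$ near $\Sigma_\alpha$ in $T_\alpha\times\PP^l$. The conormal bundle of the exceptional divisor is the restriction of $H_\alpha\boxtimes\OO(1)$. It is therefore ample on every component, and Grauert's criterion contracts this divisor. The contraction descends to the manifold $U$.
\end{proof}

Apply Lemma \ref{alg} to get $f:X_0\to Y$. By extending one line bundle for each element of a basis of a suitable lattice in $W$, we get a linear map $x\mapsto L_x$ from $W_\Q$ to $\Pic(X_0)_\Q$. We arrange that near each $\Sigma_\alpha$ the bundle $L_x$ is pulled back from $\Sigma_\alpha$, with
\begin{equation}\label{L}
L_x\cdot\Sigma_\alpha=-M\theta(x)\quad(\alpha\neq\infty),\qquad
L_x|_{\Sigma_\infty}=\nu\big(\eps Q(0,x)-\tfrac12\theta(x)I\big).
\end{equation}

Let $N$ and $A$ be as in Lemma \ref{glob}. Let $\Pi$ be a rational polytope which is a neighbourhood of $P_1$ in $\{\theta=1\}$. By Serre's theorem on $Y$, there is an integer $a$ such that the stable base locus of $L_x+aN-A$ lies in $\Sigma$ for every vertex $x$ of $\Pi$. The same then holds for every rational $x\in\Pi$. We define
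$$D^0_x=L_x+(a+3)\theta(x)N,\qquad\Gamma=\Sigma_o.$$
By convexity, $\mathbf B_+(D^0_x)\subseteq\Sigma$ for all $x\in\Pi$. This is (1) of Theorem \ref{curve}. Part (2) is the content of the next two propositions.

\begin{proposition}
If $x\in\Pi$, then $\sigma_\Gamma(D^0_x)\geq1$. If equality holds, then $x\in P$.
\end{proposition}
\begin{proof}
\noindent(Step 1) Let $F$ be a prime divisor on $X_0$. Expand a local equation of $F$ along $\Sigma_\alpha$ as $\sum_uf_uz_\alpha^u$. Consider the exponents $u$ which are minimal, for the coordinatewise order, among those with $f_u\neq0$. They do not depend on the local equation or on the point of $\Sigma_\alpha$. For each of them, the $f_u$ patch to a nonzero section of $\OO(F)|_{\Sigma_\alpha}\otimes\bigotimes_iA_{\alpha,i}^{u_i}$.

Let $\Delta_\alpha(F)$ be the sum of the positive orthant and the convex hull of these exponents. Extend $\Delta_\alpha$ to effective $\R$-divisors by Minkowski linearity. Let $K_\alpha$ be the closure of the union of the $\Delta_\alpha(D)$ over all effective $D\equiv D^0_x$. These sets are nonempty, and
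\begin{equation}\label{min}
\sigma_\Gamma(D^0_x)=\min\{u_1+\dots+u_q\mid u\in K_o\}.
\end{equation}
They have the following two properties.

\smallskip
(a) \emph{Let $\alpha\neq\infty$ and $u\in K_\alpha$. There are numbers $k_p\geq0$, one for each marked point of $\Sigma_\alpha$, such that
$$\sum_pk_p\leq-M+\sum_ia_{\alpha,i}u_i.$$
Moreover, for an edge $p$ from $\alpha$ to $\beta$, replacing $u_{i(p)}$ by $k_p$ gives a point of $K_\beta$. If $\alpha=o$, then also $(k_*,u_1,\dots,u_r)\in K_\infty$.}

\smallskip
(b) \emph{If $u\in K_\infty$, then $L_x|_{\Sigma_\infty}+\sum_iu_iA_{\infty,i}$ is nef.}

\smallskip
To prove them, first take a minimal exponent $u$ of a prime divisor $F$, and use the class of $F$ and the sets $\Delta_\alpha(F)$ in place of $D^0_x$ and $K_\alpha$. For (a), let $k_p$ be the order of $f_u$ at $p$. The inequality bounds the number of zeros of $f_u$ by its degree. The other assertions hold because $z_\alpha^ut_p^{k_p}$ occurs in the equation of $F$ at $p$. For (b), use that effective divisors on an abelian variety are nef.

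Both properties are preserved by increasing $u$, by convex combinations and by Minkowski sums. They are also preserved by limits, since the $k_p$ stay bounded.

\smallskip
\noindent(Step 2) For $\alpha\neq\infty$, regard $\lambda_\alpha$ as an isomorphism $V\to\R^q$, and put $Y_\alpha=\lambda_\alpha^{-1}(K_\alpha)$. Set $\kappa_*=0$. By \eqref{edge} and \eqref{degree}, property (a) says that for $y\in Y_\alpha$,
\begin{equation}\label{budget}
\sum_p\big(k_p-\kappa_p(y)\big)\leq M\big(h(y)-1\big),
\end{equation}
and that for each edge $p$ from $\alpha$ to $\beta$,
$$y^p:=g_py+\big(k_p-\kappa_p(y)\big)v_p\in Y_\beta.$$
Here $v_p$ is the $i(p)$-th vector of the basis dual to $\lambda_\beta$. In particular,
\begin{equation}\label{level}
h(y^p)=h(y)+c_p\big(k_p-\kappa_p(y)\big).
\end{equation}

Since all $c_{\alpha,i}$ are positive, $h$ attains its minimum on $\bigcup_\alpha Y_\alpha$, say at $y$. Suppose that $h(y)<1$. Then some term on the left of \eqref{budget} is negative. It belongs to an edge, because $k_*\geq0$. But then $h(y^p)<h(y)$, a contradiction. Hence $h\geq1$ on every $Y_\alpha$.

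Now take any $y\in Y_\alpha$ and put $\delta=h(y)-1\geq0$. By \eqref{level}, $k_p-\kappa_p(y)\geq-\delta/c_p$ for every edge. Together with \eqref{budget}, this gives two conclusions.
\begin{itemize}
\item If $\alpha=o$, then $k_*\leq C_0\delta$.
\item If $\delta=0$, then $k_p=\kappa_p(y)$ for all $p$, so $g_py\in Y_\beta$ for every edge $p$ from $\alpha$ to $\beta$.
\end{itemize}
Going around the cycles in both directions, we conclude that
\begin{equation}\label{inv}
Y_o\cap\{h=1\}\ \text{ is invariant under }G.
\end{equation}

\smallskip
\noindent(Step 3) Let $y=(s,b,w,\eta)\in Y_o$ and $\delta=h(y)-1$. By (a), (b) and \eqref{L},
$$\eps Q(y,x)+\Big(\frac{s-1}2+\frac{4k_*}\nu\Big)I\succeq0.$$
The $\eta_j$ are coordinates of a point of $K_o$, so they are nonnegative and $s-1\leq\delta$. Also $4k_*/\nu\leq\delta/4$. Therefore
\begin{equation}\label{key}
\eps Q(y,x)+\tfrac34\delta I\succeq0.
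\end{equation}
The first diagonal entry and \eqref{sum} give
$$\sum_i\lambda_{o,i}(y)=1+\delta+\eps\tau(y)\geq1+\delta/4.$$
So $\sigma_\Gamma(D^0_x)\geq1$ by \eqref{min}.

If equality holds, there is $y\in Y_o$ with $\delta=0$ and $\tau(y)=0$. Then $Q(y,x)$ is positive semidefinite and its first diagonal entry vanishes. So its first column vanishes, that is, $w=x$. By \eqref{inv}, we can apply \eqref{key} to $gy$ for each $g\in G$. The last diagonal entry gives $\ell(gx)\geq0$. Hence $x\in P$ by \eqref{P}.
\end{proof}

\begin{proposition}
If $x\in P_1$, then $\sigma_\Gamma(D^0_x)\leq1$.
\end{proposition}
\begin{proof}
By continuity we may assume that $x$ is rational. Then the orbit $O=\{(1,g,gx,0)\mid g\in G\}$ consists of rational points of $\Omega$.

\smallskip
\noindent(Step 1) For $y\in O$, define effective $\Q$-divisors on the $T_\alpha$ by
$$F_{\alpha,y}=\sum_{i=1}^q\lambda_{\alpha,i}(y)\{z_{\alpha,i}=0\}+\sum_p\kappa_p(y)F_p\quad(\alpha\neq\infty),$$
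$$F_{\infty,y}=\sum_{i=1}^r\lambda_{o,i}(y)\{z_{\infty,i}=0\},$$
where $F_p$ is the fibre over $p$. We also write $L_x$ for the pullback of $L_x|_{\Sigma_\alpha}$ to $T_\alpha$. By \eqref{degree} and \eqref{L}, $F_{\alpha,y}\sim_\Q L_x$ for $\alpha\neq\infty$. On $T_\infty$, the difference $L_x-F_{\infty,y}$ is the pullback of $\nu\eps Q(y,x)$, which is semiample by \eqref{psd}.

These divisors are compatible with the plumbing. For an edge $p$ from $\alpha$ to $\beta$, we have $F_{\alpha,y}=F_{\beta,g_py}$ near $p$. This follows from \eqref{edge}, the definition of $\kappa_p$, and the equality $\kappa_{\bar p}(g_py)=\lambda_{\alpha,i(p)}(y)$. Near $*$ we have $F_{o,y}=F_{\infty,y}$, since $\eta=0$ on $O$ and $\kappa_*=0$.

\smallskip
\noindent(Step 2) Fix $k$ such that $kL_x$ is a line bundle. For a nonempty finite set $O'\subseteq O$ and a sufficiently divisible $l$, consider on $T_\alpha$ the ideal
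$$\JJ\Big(\Big(\sum_{y\in O'}\OO(-lkF_{\alpha,y})\Big)^{1/l}\Big).$$
It is independent of $l$ and increases with $O'$. By noetherianity it stabilizes at an ideal $\JJ_{\alpha,k}$. Multiplier ideals are local in the analytic topology, and $O$ is $G$-invariant. So by Step 1 the $\JJ_{\alpha,k}$ glue to a coherent ideal $\JJ_k$ near $\Sigma$.

On $T_o$ this ideal contains $\OO(-\lfloor kF_{o,y}\rfloor)$ for $y=(1,I,x,0)$. Since $h(y)=1$ and $\tau(y)=0$, equation \eqref{sum} gives
$$\mult_\Gamma\JJ_k\leq k.$$
By Lemma \ref{gen}, there are line bundles $B_\alpha$ on $T_\alpha$, independent of $k$, such that $\OO(kL_x+B_\alpha)\otimes\JJ_{\alpha,k}$ is globally generated. Fix an ample $H$ on $X_0$ such that $H-B_\alpha$ is nef on $\Sigma_\alpha$ for every $\alpha$.

\smallskip
\noindent(Step 3) Let $\mu$ be the blow-up of $\JJ_k$, with exceptional Cartier divisor $F$, and put $\Sigma'=\mu^{-1}(\Sigma)$. Every irreducible curve in $\Sigma'$ lies over some $\Sigma_\alpha$. Hence $\mu^*(kL_x+H)-F$ is nef on $\Sigma'$. For large $j$ the class $j\mu^*H-F$ is ample on $\Sigma'$, and therefore so is
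$$j\mu^*(kL_x+2H)-(j+1)F.$$
Since $\Sigma'$ is a fibre of the proper map $f\circ\mu$, some $l$-th multiple of this bundle is generated by sections near $\Sigma'$. A general such section descends to a section of $lj(kL_x+2H)$ near $\Sigma$ with multiplicity at most $l(j+1)k$ along $\Gamma$.

Lemma \ref{glob}, applied to $L_x+aN+\frac2kH$, now gives
$$\sigma_\Gamma\big(D^0_x+\tfrac2kH\big)\leq1+\tfrac1j.$$
Let $j\to\infty$ and then $k\to\infty$. This proves the proposition, and with it Theorem \ref{curve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, we may assume that $C=P$. Injectivity is automatic, since $\ker\iota\subseteq C$ and $C$ contains no line.

Let $\pi:X\to X_0$ be the blow-up of $\Gamma$, with exceptional divisor $E$, and put
$$\iota(x)=D_x=\pi^*D^0_x-\theta(x)E.$$
Let $x\in\Pi$. By Theorem \ref{curve}, every effective divisor in the class $\pi^*D^0_x$ contains $E$ with coefficient at least $1$. It follows that $D_x$ is big, that $\sigma_E(D_x)=\sigma_\Gamma(D^0_x)-1$, and that $\sigma_F(D_x)=0$ for every other prime divisor $F$. So, for $x\in\Pi$, the class $D_x$ lies in $\ol\Mob(X)$ if and only if $x\in P$.

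Thus the convex cone $P'=\iota^{-1}(\ol\Mob(X))$ contains $P$ and agrees with it in a neighbourhood of $P\setminus\{0\}$. Suppose that $x\in P'\setminus P$. Join $x$ to a point of $P$ which is not proportional to it. The segment lies in $P'$ and leaves $P$ at a nonzero point, a contradiction. Hence $P'=P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
The dual $C$ of the given cone is semialgebraic and contains no line, so Theorem \ref{main} applies to it. The cone $\iota^t(\ol\Mob(X)^\vee)$ has dual $\iota^{-1}(\ol\Mob(X))=C$. Its closure is therefore $C^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $c\geq2$, and keep $X$ and $D_x$ as above. Choose a very ample $H$ on $X$ such that $D_x+H$ is ample for all $x\in\Pi$. Let $\phi:X'=\PP(\OO\oplus\OO(H)^{\oplus(c-1)})\to X$ be the bundle of quotients, with tautological class $\xi$. The quotient $\OO$ embeds $X$ in $X'$ with codimension $c-1$. Put $D'_x=\phi^*D_x+\theta(x)\xi$.

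Let $x\in\Pi$, let $t>0$ be rational, and let $H'$ be an ample class such that $D_x+H'$ is rational. The class $\phi^*H'+t\xi$ is ample. For divisible $k$, the sections of $k(D'_x+\phi^*H'+t\xi)$ form the space
$$\bigoplus_{j=0}^{k(1+t)}H^0\big(X,k(D_x+H')+jH\big)\otimes\mathrm{Sym}^j\C^{c-1}.$$
For large $k$, the last summand has no base point outside $X$. The summands with $j>0$ vanish on $X$, and the first restricts to the complete linear system of $k(D_x+H')$. Letting $H'$ and $t$ tend to $0$, we get $\mathbf B_-(D'_x)=\mathbf B_-(D_x)\subseteq X$.

So, for $x\in\Pi$, the class $D'_x$ lies in $\Mob_c(X')$ if and only if $x\in P$. It is big because $\xi$ is big and $D_x$ is pseudoeffective. We conclude by convexity, as in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The construction has some limitations. The dimension and the Picard number of $X$ grow with the complexity of $C$. The cone $\iota(C)$ lies in the boundary of $\ol\Mob(X)$, which is why a closure is needed in Corollary \ref{dual}. Also, Theorem \ref{main} does not classify all sections of mobile cones, since some are not semialgebraic \cite{co}.
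\end{remark}

The monodromy used above lives in a proper base locus of a big class. For this reason our argument says nothing about the two outer cones.

\begin{question}
Is every closed convex semialgebraic cone containing no line a linear section of a pseudoeffective cone of divisors? Which such cones are cut out of a mobile cone by a subspace that meets its interior?
\end{question}

\end{document}
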